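\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\Reals}{{\mathbb{R}}}
\newcommand{\Cmplx}{{\mathbb{C}}}
\newcommand{\EE}{{\mathbb{E}}}
\newcommand{\Ints}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\bu}{{\mathbf{u}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp fractional moment bounds]{Sharp fractional moment bounds for the one-dimensional continuum Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find the exact exponential decay rate of the fractional moments of the Green function for the one-dimensional continuum Anderson model. The result holds for all exponents $0<s<1$, locally uniformly in complex energy, for every compactly supported H\"older continuous distribution, and for single-site potentials which may change sign and overlap. H\"older continuity is necessary in finite volume. On the whole line we also treat small moments for arbitrary compactly supported distributions, Bernoulli included. For H\"older distributions we obtain the exact rate of dynamical localization in expectation.
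\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The fractional moment method of Aizenman and Molchanov \cite{AM}, carried over to the continuum in \cite{AENSS}, derives localization from the exponential decay of moments of order $s<1$ of the Green function. For the one-dimensional continuum Anderson model, Hamza, Sims and Stolz \cite{HSS} established this decay at all energies. Their theorem concerns sufficiently small $s$, real energy and finite volume, and it does not specify the decay rate. It requires coupling constants with a bounded density and a non-negative single-site potential supported in one period. The extension to complex energy is left open in Section~5 of \cite{HSS}.

Our aim is to identify the rate and to find out which of these restrictions are needed. We consider the operator
\begin{equation} \label{eq:model}
H = -\frac{d^2}{dx^2} + W + \sum_{n\in\Ints} \eta_n f(\cdot-n)
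\end{equation}
in $L^2(\Reals)$. Here $W$ is bounded, real and 1-periodic. The function $f$ is bounded, real, not zero almost everywhere, and supported in $[0,r]$ for some $r\in\NN$. No condition is put on its sign. The $\eta_n$ are i.i.d., and their distribution $\mu$ has compact support $S$ containing at least two points. We call $\mu$ \emph{H\"older continuous} if, for some $\tau>0$ and $C<\infty$, one has $\mu(J)\le C|J|^{\tau}$ for all intervals $J$.

Let $\Lambda$ be an interval with endpoints in $\Ints\cup\{\pm\infty\}$, let $H_\Lambda$ be the Dirichlet restriction of $H$, and let $G_\Lambda(z)=(H_\Lambda-z)^{-1}$. If $\Lambda$ is unbounded, $z$ is always taken non-real. If $z$ is an eigenvalue, norms involving $G_\Lambda(z)$ are read as $+\infty$. For an integer $x$, $\chi_x$ is the indicator of $[x,x+1]$, and $x\in\Lambda$ means $[x,x+1]\subset\Lambda$. The Hilbert--Schmidt norm is $\|\cdot\|_2$.

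The transfer matrix $T(y,x;z)$ maps $\bu(x)=(u(x),u'(x))^t$ to $\bu(y)$ for all solutions of $Hu=zu$. We abbreviate $T_n(z)=T(n,0;z)$. For $0<s\le1$ put
\begin{equation} \label{eq:gamma}
\gamma_s(z) = -\lim_{n\to\infty}\frac1n \log \EE\big(\|T_n(z)\|^{-s}\big).
\end{equation}
The limit exists by \eqref{eq:super} below. Our main result is the following.

\begin{thm} \label{thm:main}
Let $\mu$ be H\"older continuous. Then $\gamma_s$ is continuous and strictly positive on $\Cmplx$ for $0<s\le 1$. For every compact $K\subset\Cmplx$ there is $L\in\NN$ such that for every $s\in(0,1)$ there is $C<\infty$ with
\begin{equation} \label{eq:main}
C^{-1}e^{-\gamma_s(z)|x-y|} \le \EE\big(\|\chi_xG_\Lambda(z)\chi_y\|_2^s\big) \le Ce^{-\gamma_s(z)|x-y|}
\end{equation}
for all $z\in K$, all bounded or unbounded $\Lambda$ with $|\Lambda|\ge L$, and all $x,y\in\Lambda$. If $s$ is sufficiently small, depending on $K$, the condition $|\Lambda|\ge L$ can be omitted.

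Conversely, suppose that for one bounded $\Lambda$, one $s>0$ and one pair $x,y\in\Lambda$ the expectation in \eqref{eq:main} is locally bounded in $z\in\Reals$. Then $\mu$ is H\"older continuous.
\end{thm}

Outside a compact subset of a half-plane $\re z\le E_0$, exponential decay follows from the Combes--Thomas estimate. Thus the bound $Ce^{-c|x-y|}$ of \cite{HSS} holds uniformly on each such half-plane, and in infinite volume as well.

The obstruction in the converse statement disappears on the whole line.

\begin{thm} \label{thm:general}
Let $\mu$ be arbitrary. There is a closed discrete set $\cM\subset\Reals$, empty if $S$ is infinite, with the following property. If $K\subset\Cmplx$ is compact and $\re z\notin\cM$ for all $z\in K$, then there is $s_0>0$ such that, for $0<s\le s_0$, we have $\inf_K\gamma_s>0$ and \eqref{eq:main} holds for $\Lambda=\Reals$, uniformly in $z\in K\setminus\Reals$.
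\end{thm}

Section~\ref{sec:remarks} shows that the restrictions on $s$, $|\Lambda|$ and the energy in these theorems cannot be dropped.

The endpoint $s=1$ governs the dynamics. Let $\Sigma$ be the almost sure spectrum, $P_I$ the spectral projection of $H$ onto $I$, and $\gamma_{\rm L}(E)$ the Lyapunov exponent.

\begin{thm} \label{thm:dyn}
{\rm (a)} For arbitrary $\mu$, $H$ almost surely has pure point spectrum. For every compact interval $I$ disjoint from $\cM$ there are $C,c>0$ such that
\begin{equation} \label{eq:edl}
\EE\Big(\sup_{|F|\le1}\|\chi_xF(H)P_I\chi_y\|\Big)\le Ce^{-c|x-y|}, \qquad x,y\in\Ints,
\end{equation}
the supremum being taken over Borel functions.

{\rm (b)} If $\mu$ is H\"older continuous and $I$ is a bounded open interval meeting $\Sigma$, then
\begin{equation} \label{eq:rate}
\lim_{n\to\infty}-\frac1n\log\EE\Big(\sup_{t\in\Reals}\|\chi_0e^{-itH}P_I\chi_n\|\Big)=\inf_{E\in I\cap\Sigma}\gamma_1(E).
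\end{equation}
The same holds with the supremum over all $|F|\le 1$ in place of that over $e^{-itH}$. If $r=1$, this rate is strictly smaller than $\inf_{I\cap\Sigma}\gamma_{\rm L}$.
\end{thm}

For $r=1$, pure point spectrum and a weaker form of dynamical localization are due to Damanik, Sims and Stolz \cite{DSS}; see also \cite{B7}. A continuum Kunz--Souillard method for distributions with densities is given in \cite{DS}. On the lattice, fractional moment bounds for sign-changing single-site potentials and distributions with densities were proved in \cite{ETV}, the analogue of \eqref{eq:edl} for arbitrary bounded distributions in \cite{GZ}, and localization for general finite-range dependence of block factor type in \cite{DGK}. None of these papers identifies the decay rate of the expectations.

Jitomirskaya, Kr\"uger and Liu \cite{JKL} proved that for the supercritical almost Mathieu operator with Diophantine frequency the dynamical rate equals the Lyapunov exponent. They asked whether the same is true for the Anderson model. Macera \cite{Macera} showed that it fails at large disorder. In Section~\ref{sec:discrete} we show that it fails for every bounded non-trivial distribution, at any disorder, and we give the true rate for H\"older distributions.

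Several ideas in the proofs come from earlier work. As in \cite{HSS}, we reduce the Green function to negative moments of transfer matrices and use a theorem of Killip and Sims \cite{KS}. Section~\ref{sec:transfer} uses a norm gap for an averaged unitary representation, a method found in \cite{Virtser,SVW,Goldsheid}. Estimate \eqref{eq:smallball} is a version of Guivarc'h's H\"older regularity of stationary measures; compare \cite{BL,GKM}. Freezing variables to restore independence is also the approach of \cite{DGK}. Section~\ref{sec:smooth} shows that a H\"older distribution produces bounded densities after finitely many steps. On the lattice this phenomenon was discovered by Bourgain, who proved smoothness of the density of states for such distributions \cite[Theorem~3]{Bourgain}. We derive the version we need from the flattening lemma of \cite{BISG}.

Theorems~\ref{thm:main} and \ref{thm:general} are proved in Section~\ref{sec:fracmom}, and Theorem~\ref{thm:dyn} in Section~\ref{sec:dyn}. Some standard facts are collected in an Appendix.

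\section{Estimates on transfer matrices} \label{sec:transfer}

All $\eta_j$ take values in $S$ unless stated otherwise. Constants $C,c>0$ may change from line to line and depend on the model, on $s$, and on the compact set of energies considered. We write $A\asymp B$ for $cB\le A\le CB$. Fix $M\ge2$ such that $\|T(y,x;z)\|\le M^{|x-y|}$ for integers $x,y$ and $z$ in that compact set. For $v,w\in\Cmplx^2$ let $v\wedge w=v_1w_2-v_2w_1$. If $\det T=1$, then $Tv\wedge w=v\wedge T^{-1}w$ and $\|T^{-1}\|=\|T\|\ge1$.

For $x<y$, the matrix $T(y,x)$ depends only on the $\eta_j$ with $x-r<j<y$. We call the $\eta_j$ with $x\le j\le y-r$ the \emph{interior variables} of $[x,y]$. They do not affect the potential outside $[x,y]$. We write $\EE_{[x,y]}$ and $\PP_{[x,y]}$ for averages over them, all other variables being frozen. \emph{Every estimate for these averages is uniform in the frozen variables}, and holds equally for integer translates of the interval.

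We first reduce complex energies to real ones. Let
\[
\cC_\pm=\{v\in\Cmplx^2:\ \pm\im(\overline{v_1}v_2)\ge0\}.
\]
These sets are invariant under complex scalars, and both contain $\Reals^2$.

\begin{lem} \label{lem:complex}
Let $\im z\ge0$ and $x<y$. Then $T(y,x;z)\cC_-\subset\cC_-$ and $T(x,y;z)\cC_+\subset\cC_+$. For $v\in\cC_-$ and $w\in\cC_+$,
\begin{equation} \label{eq:compare0}
|T(y,x;z)v\wedge w|\ge|T(y,x;\re z)\re v\wedge\re w|.
\end{equation}
\end{lem}

\begin{proof}
Solutions satisfy $(\im\overline uu')'=-\im z\,|u|^2$, which gives the inclusions. In proving \eqref{eq:compare0} we may assume $v,w\ne0$ and, by continuity, $\im z>0$. Put $v(t)=\re v+t\im v$, define $w(t)$ likewise, and let
\[
\Phi(t)=T(y,x;\re z+t\im z)\,v(t)\wedge w(t).
\]
We have $\im(\overline{v_1(t)}v_2(t))=\im t\cdot\im(\overline{v_1}v_2)$. So for $\im t>0$ the vectors $v(t)\in\cC_-$ and $w(t)\in\cC_+$ are non-zero, and the transfer matrix maps $v(t)$ into the complement of $\cC_+$. Hence $\Phi(t)\ne0$.

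The function $\Phi$ is entire of order at most $1/2$ and real on $\Reals$. By Hadamard's theorem, $\Phi(t)=bt^m\prod_j(1-t/t_j)$ with all $t_j$ real. Therefore $|\Phi(i)|\ge|\Phi(0)|$.
\end{proof}

Taking $v,w$ real gives $\|T(y,x;z)\|\ge\|T(y,x;\re z)\|$. Moreover, multiplying a unit vector by a phase makes its real part of length at least $2^{-1/2}$. Thus for unit $v\in\cC_-$, $w\in\cC_+$ there are real unit vectors $v',w'$, depending only on $v,w$, with
\begin{equation} \label{eq:compare}
|T(y,x;z)v\wedge w|\ge\tfrac12|T(y,x;\re z)v'\wedge w'|.
\end{equation}

The next statement takes the place of monotonicity in the coupling constants.

\begin{thm}[Killip--Sims \cite{KS}] \label{thm:KS}
Let $q$ and $V\ne0$ be real and integrable on a compact interval, and let $T^\lambda$ be the transfer matrix of $-u''+(q+\lambda V)u=0$ across it. For non-zero $v,w\in\Cmplx^2$, the entire function $\lambda\mapsto T^\lambda v\wedge w$ does not vanish identically.
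\end{thm}

The result in \cite{KS}, restated as Theorem~2.2 of \cite{HSS}, is the case $w=T^0v$. The general case follows, since vanishing at $\lambda=0$ forces $w$ to be a multiple of $T^0v$.

\begin{lem} \label{lem:noncon}
Let $\mu$ be H\"older continuous, $I\subset\Reals$ compact and $\ell\in\NN$. Suppose that $f(\cdot-j)$ does not vanish a.e.\ on $[0,\ell]$. There are $C,\kappa>0$ such that
\[
\mu\{\eta_j:\ |T_\ell(E)v\wedge w|\le\varepsilon\}\le C\varepsilon^\kappa
\]
for all $\varepsilon>0$, $E\in I$, unit vectors $v,w\in\Cmplx^2$, and values of the other variables.
\end{lem}

\begin{proof}
The entire functions $\Phi(\eta_j)=T_\ell(E)v\wedge w$ form a compact family for locally uniform convergence, and by Theorem~\ref{thm:KS} it does not contain $0$. Given a member, choose a disc containing $S$ with no zeros on its boundary. All nearby members have the same number $N$ of zeros $\lambda_i$ in the disc and are uniformly bounded below on the boundary. By the minimum principle they satisfy $|\Phi(\eta)|\ge c\prod_i|\eta-\lambda_i|$ in the disc. So $\{|\Phi|\le\varepsilon\}\cap S$ is covered by $N$ intervals of length $C\varepsilon^{1/N}$, or is empty for small $\varepsilon$ if $N=0$. Finitely many such neighborhoods cover the family.
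\end{proof}

Let $X=\Reals/\pi\Ints$ be the projective line, with normalized measure $d\theta$ and unit vectors $\be_\theta=(\cos\theta,\sin\theta)^t$. Fix $\alpha\in S$. For $\beta\in S$ let $A_\beta(E)$ be the matrix $T_r(E)$ for the configuration $\eta_0=\beta$, $\eta_j=\alpha$ for $j\ne0$. We define $\cM$ as the set of real $E$ for which the matrices $A_\beta(E)$, $\beta\in S$, have a common invariant probability measure on $X$.

\begin{lem} \label{lem:critical}
The set $\cM$ is closed and discrete. It is empty if $S$ is infinite.
\end{lem}

\begin{proof}
Closedness follows by taking weak limits. By Furstenberg's lemma \cite{BL}, a subgroup of $SL(2,\Reals)$ with an invariant probability measure on $X$ is bounded or preserves a set of one or two directions. The transfer matrices of two distinct $L^2$ potentials on the same interval generate a group with neither property, except at a discrete set of energies \cite[Theorem~2.4]{B7}; see also \cite{DSS}. Thus $\cM$ is discrete.

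A bounded subgroup fixes a complex direction. So for $E\in\cM$ the $A_\beta(E)$ preserve a set of at most two complex directions. If $S$ is infinite, there are then non-zero $v,w$ with $A_\beta(E)v\wedge w=0$ for infinitely many $\beta$ in the compact set $S$. This contradicts Theorem~\ref{thm:KS}.
\end{proof}

The map $\theta\mapsto g\theta$ induced by $g\in SL(2,\Reals)$ has derivative $|g\be_\theta|^{-2}$. Hence
\[
(U(g)\phi)(\theta)=|g^{-1}\be_\theta|^{-1}\phi(g^{-1}\theta)
\]
defines a unitary representation on $L^2(X)$.

\begin{prop} \label{prop:gap}
If $I\subset\Reals\setminus\cM$ is compact, then $\|\EE_{[0,n]}U(T_n(E))\|\le Ce^{-cn}$ for all $E\in I$ and $n\in\NN$.
\end{prop}

\begin{proof}
It suffices to find $m$ such that, for $n=mr$, the supremum of the norm over $E\in I$ and the frozen variables is less than $1$. Indeed, a general interval can then be cut into blocks of length $mr$ and a remainder, and the average over the interior variables of the blocks factorizes.

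Suppose that the supremum equals $1$ for every $m\ge3$, and fix $m$. Along a convergent sequence of energies and frozen variables there are unit vectors $\phi_i,\psi_i$ with $\EE_{[0,mr]}\|U(T_{mr})\phi_i-\psi_i\|^2\to0$. Let $\nu,\nu'$ be weak limits of $|\phi_i|^2d\theta$ and $|\psi_i|^2d\theta$ along a subsequence. At the limiting energy $E_m$ and the limiting frozen variables we get $T_{mr}\nu=\nu'$ for almost all values of the interior variables. By continuity this holds for all their values in $S$.

Set all interior variables equal to $\alpha$, except for $\eta_{jr}=\beta$, where $1\le j\le m-2$. The potential on $[r,(m-1)r]$ involves only interior variables, so
\[
T_{mr}=B'A_\alpha^{m-2-j}A_\beta A_\alpha^{j-1}B
\]
with $B,B'$ independent of $j$ and $\beta$. Put $\nu_j=A_\alpha^{j-1}B\nu$. Comparison with $\beta=\alpha$ gives $A_\beta\nu_j=\nu_{j+1}$ for all $\beta\in S$. The mean of $\nu_1,\dots,\nu_{m-2}$ is therefore invariant under every $A_\beta(E_m)$ up to an error $2/(m-2)$ in total variation. Letting $m\to\infty$ along a subsequence yields a point of $I\cap\cM$, a contradiction.
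\end{proof}

\begin{cor} \label{cor:ld}
If $I\subset\Reals\setminus\cM$ is compact, then for $E\in I$, $n\in\NN$ and real unit vectors $v,w$,
\begin{equation} \label{eq:ld}
\EE_{[0,n]}\|T_n(E)\|^{-1}\le Ce^{-cn},\qquad \PP_{[0,n]}\big(|T_n(E)v\wedge w|\le e^{cn}\big)\le Ce^{-cn}.
\end{equation}
\end{cor}

\begin{proof}
Since $\langle U(g)1,1\rangle\ge\|g\|^{-1}$, Proposition~\ref{prop:gap} gives
\begin{equation} \label{eq:ATB}
\EE_{[0,n]}\|AT_nB\|^{-1}\le Ce^{-cn}\qquad\text{for all }A,B\in SL(2,\Reals).
\end{equation}
This contains the first claim. Next we show that
\begin{equation} \label{eq:smallball}
\PP_{[0,n]}\big(|T_nv\wedge w|\le M^{-n}\big)\le Ce^{-cn}.
\end{equation}
Multiplying $T_n$ on both sides by fixed rotations, we obtain a matrix $(t_{ik})$ with $|t_{21}|=|T_nv\wedge w|$ and all $|t_{ik}|\le M^n$. If $|t_{21}|\le M^{-n}$, then $|t_{11}t_{22}|\le2$. Hence for some integer $|j|\le n\log_2M$ all entries of
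\[
\begin{pmatrix}2^jt_{11}&M^{-n}t_{12}\\ M^nt_{21}&2^{-j}t_{22}\end{pmatrix}
\]
have modulus at most $2$. For each $j$ this matrix has the form $AT_nB$ with fixed $A,B$. Markov's inequality, \eqref{eq:ATB} and a sum over $j$ prove \eqref{eq:smallball}, with a smaller $c$.

Now let $k=\lfloor\delta n\rfloor$ with $\delta>0$ small, and write $T_n=A_2T'A_1$, where $A_1,A_2$ belong to $[0,k]$ and $[n-k,n]$. Choose a real unit vector $w'$ with $|T'^{-1}w'|=\|T'\|$. Then $|T'A_1v|\ge|A_1v\wedge T'^{-1}w'|$. Applying \eqref{eq:smallball} to $A_1$ and to $A_2$, we find
\[
|T_nv\wedge w|\ge M^{-k}|T'A_1v|\ge M^{-2k}\|T'\|
\]
outside an event of probability $Ce^{-ck}$. By the first claim, $\|T'\|\ge e^{c(n-2k)/2}$ outside an event of probability $Ce^{-c(n-2k)/2}$. For small $\delta$ the second claim follows.
\end{proof}

\section{Smoothing for H\"older distributions} \label{sec:smooth}

Write $H^t(X)$ for the Sobolev spaces on $X$. The full range $s<1$ in Theorem~\ref{thm:main} rests on the following result.

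\begin{prop} \label{prop:smooth}
Let $\mu$ be H\"older continuous and $I\subset\Reals$ compact. There is $L\ge r$ such that, for all $E\in I$ and real unit vectors $v$, the direction of $T_L(E)v$ has a density $p$ under $\PP_{[0,L]}$, and $p\asymp q$ for some function $q$ with $\|q\|_{H^1}\le C$. In particular, for real unit vectors $v,w$ and $\varepsilon>0$,
\begin{equation} \label{eq:window}
\PP_{[0,L]}\big(|T_L(E)v\wedge w|\le\varepsilon\big)\le C\varepsilon.
\end{equation}
\end{prop}

The proof follows the Bourgain--Gamburd scheme of flattening followed by a mixing inequality. View $\mathbb G=PSL(2,\Reals)$ as a matrix group through the adjoint representation, with the Hilbert--Schmidt distance. Let $B_\delta$ be the $\delta$-ball about the identity, $\Psi_\delta=1_{B_\delta}/|B_\delta|$, and $\mathcal H^{(\rho)}$ the $\rho$-neighborhood of a set $\mathcal H$. We use the following theorem, which is based on de Saxc\'e's product theorem.

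\begin{thm}[{\cite[Lemma~4.1]{BISG}}] \label{thm:flat}
Given $a,\kappa>0$ there are $b,\vartheta>0$ such that the following holds for all sufficiently small $\delta>0$. Let $\nu$ be a symmetric probability measure on $\mathbb G$, supported in $B_{\delta^{-b}}$, with $\|\nu*\Psi_\delta\|_{L^2}\ge\delta^{-a}$. Suppose that $(\nu*\nu)(\mathcal H^{(\rho)})\le\delta^{-\vartheta}\rho^\kappa$ for all $\rho\ge\delta$ and all proper closed connected subgroups $\mathcal H$. Then $\|\nu*\nu*\Psi_\delta\|_{L^2}\le\delta^\vartheta\|\nu*\Psi_\delta\|_{L^2}$.
\end{thm}

Note that $U$ is a representation of $\mathbb G$. For a measure or an integrable function $\nu$ on $\mathbb G$ put $U(\nu)=\int U(g)\,d\nu(g)$. Let $\zeta_n(\theta)=e^{2in\theta}$, and let $\mathcal V_N$ be the span of the $\zeta_n$ with $N\le|n|<2N$.

\begin{lem} \label{lem:mix}
If $F\in L^2(\mathbb G)$ is supported in a fixed compact set and $\phi\in\mathcal V_N$, then
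\[
\|U(F)\phi\|\le CN^{-1/3}\|F\|_{L^2}\|\phi\|.
\]
\end{lem}

\begin{proof}
Write $g=kd_tk'$ with rotations $k,k'$ and $d_t={\rm diag}(e^t,e^{-t})$, $0\le t\le t_0$. Haar measure is a multiple of $\sinh(2t)\,dk\,dt\,dk'$. Rotations act on the $\zeta_n$ by distinct characters, so
\[
\iint|\langle U(kd_tk')\phi,\psi\rangle|^2\,dk\,dk'=\sum_{n,m}|\hat\phi_n|^2|\hat\psi_m|^2|\langle U(d_t)\zeta_n,\zeta_m\rangle|^2.
\]
The last matrix element is the integral of $q_t^{-1/2}e^{2i(nh_t(\theta)-m\theta)}$, where $q_t=\cosh2t-\sinh2t\cos2\theta$ and $h_t'=1/q_t$. Thus $|h_t''|\ge ct|\sin2\theta|$. Discard the set where $|\sin2\theta|\le\rho$ and apply van der Corput's second derivative estimate on the rest. This bounds the matrix element by $C\rho+C(|n|t\rho)^{-1/2}$, hence by $C(|n|t)^{-1/3}$, uniformly in $m$. Integrating in $t$, we see that the $L^2$ norm of $g\mapsto\langle U(g)\phi,\psi\rangle$ on the compact set is at most $CN^{-1/3}\|\phi\|\|\psi\|$. The Cauchy--Schwarz inequality completes the proof.
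\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $\sigma$ be the law in $\mathbb G$ of $T_r(E)$ when only $\eta_0$ is random. All bounds below are uniform in $E\in I$ and in the other variables. Let $\check\sigma$ be the image of $\sigma$ under inversion, and let $\nu_j=(\check\sigma*\sigma)^{*2^j}$. These measures are symmetric, and each is supported in a compact set depending only on $j$.

A proper closed connected subgroup $\mathcal H$ is solvable, so its elements have a common unit eigenvector $v\in\Cmplx^2$. If $g\in\mathcal H^{(\rho)}$, $\rho\le1$, lies in a fixed compact set, then $|gv\wedge v|\le C\rho$. A sample from $\nu_j*\nu_j$ has the form $g=g'g''$, where $g''$ has law $\sigma$ and is independent of $g'$. Since $|gv\wedge v|=|g''v\wedge g'^{-1}v|$, Lemma~\ref{lem:noncon} gives
\[
(\nu_j*\nu_j)(\mathcal H^{(\rho)})\le C_j\rho^\kappa\qquad\text{for all }\rho>0.
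\]

Apply Theorem~\ref{thm:flat} with $a=1/8$, and let $J=\lceil2/\vartheta\rceil$. For small $\delta$, the norms $\|\nu_j*\Psi_\delta\|_{L^2}$ are at most $\|\Psi_\delta\|_{L^2}\le\delta^{-2}$ and are non-increasing in $j$. For $j<J$ they drop by a factor $\delta^\vartheta$ as long as they exceed $\delta^{-1/8}$. Consequently $\|\nu_J*\Psi_\delta\|_{L^2}\le\delta^{-1/8}$.

Let $N$ be large, $\delta=N^{-2}$, and $\phi\in\mathcal V_N$ a unit vector. Then $\|U(\Psi_\delta)\phi-\phi\|\le C\delta N$, so Lemma~\ref{lem:mix} yields
\[
\|U(\nu_J)\phi\|\le CN^{-1}+CN^{-1/3}N^{1/4}\le CN^{-1/12}.
\]
The operator $U(\nu_0)=U(\sigma)^*U(\sigma)$ is non-negative. By the spectral theorem and Jensen's inequality,
\[
\|U(\sigma)\phi\|^2=\langle U(\nu_0)\phi,\phi\rangle\le\langle U(\nu_J)\phi,\phi\rangle^{2^{-J}}\le CN^{-2^{-J}/12}.
\]
Summing over dyadic $N$, we conclude that $U(\sigma):H^{-4/m}\to L^2$ is bounded for some $m\in\NN$. It is also bounded on $H^{2t}$ for $|t|\le1$, since each $U(g)$ is a smooth change of variables followed by a smooth multiplier. By interpolation, $U(\sigma):H^{t-2/m}\to H^t$ is bounded for $|t|\le1$.

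Put $L=mr$. The average of $U(T_L)$ over $\eta_0,\eta_r,\dots,\eta_{(m-1)r}$ is a product of $m$ operators of this type. It therefore maps $H^{-1}$ boundedly to $H^1$, and so does $\EE_{[0,L]}U(T_L)$. The point mass $\delta_v$ at the direction of $v$ has bounded $H^{-1}$ norm, and $U(g)\delta_v=|gv|^{-1}\delta_{gv}$. Hence the measure $\EE_{[0,L]}(|T_Lv|^{-1}\delta_{T_Lv})$ has a density $q$ which is bounded in $H^1$. As $|T_Lv|\asymp1$, the first claim follows. It implies \eqref{eq:window} because $H^1\subset L^\infty$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:general}} \label{sec:fracmom}

By symmetry we may assume $\im z\ge0$ and $x\le y$. Let $u_-$ and $u_+$ be non-zero solutions of $Hu=zu$ which satisfy the Dirichlet condition at, or are square integrable near, the left and the right end of $\Lambda$, respectively. Put $v_\pm(x)=\bu_\pm(x)/|\bu_\pm(x)|$. The quantity $\im\overline{u_\pm}u_\pm'$ is non-increasing and vanishes at the respective end, so $v_\pm(x)\in\cC_\pm$. Up to a phase, $v_-(x)$ depends only on the potential to the left of $x$, and $v_+(x)$ only on that to the right. Define
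\begin{equation} \label{eq:Gamma}
\Gamma(x,y)=\frac{|\bu_-(x)|\,|\bu_+(y)|}{|\bu_-\wedge\bu_+|}=\frac1{|T(y,x)v_-(x)\wedge v_+(y)|}.
\end{equation}
Moving either argument by one changes $\Gamma$ by a factor of at most $M$. The kernel of $G_\Lambda(z)$ at $t\le t'$ is $-u_-(t)u_+(t')/(\bu_-\wedge\bu_+)$. So \eqref{eq:sol} gives
\begin{equation} \label{eq:GGamma}
\|\chi_xG_\Lambda(z)\chi_y\|_2\asymp\Gamma(x,y)\ge\|T(y,x)\|^{-1}.
\end{equation}
For the lower bound at $x=y$, restrict the kernel to $t\le x+\frac12\le t'$.

Let $a_n=a_n(s,z)=\EE\|T_n(z)\|^{-s}$. We have $\|T_{n+m}\|\le M^{2r}\|T(n+m+r,n+r)\|\,\|T_n\|$, and the last two matrices are independent. Thus $M^{-2rs}a_n$ is supermultiplicative. By Fekete's lemma, the limit \eqref{eq:gamma} exists and
\begin{equation} \label{eq:super}
a_n\le M^{2rs}e^{-\gamma_sn}.
\end{equation}
Lemma~\ref{lem:complex}, Jensen's inequality and \eqref{eq:ld} give $a_n(s,z)\le a_n(1,\re z)^s\le Ce^{-csn}$. Hence $\gamma_s(z)\ge cs$ whenever $\re z$ stays in a compact subset of $\Reals\setminus\cM$.

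In view of \eqref{eq:GGamma} and \eqref{eq:super}, the bounds \eqref{eq:main} follow from the two inequalities
\begin{align}
\EE\,\Gamma(x,y)^s&\le Ca_{y-x}, \label{eq:A}\\
a_{n+m}&\le Ca_na_m. \label{eq:B}
\end{align}
Indeed, \eqref{eq:B} and Fekete's lemma imply $Ca_n\ge e^{-\gamma_sn}$.

We need one more observation. For a forward transfer matrix $T$, let $v_T$ be the longer column of $T$ and $w_T$ the longer column of $T^{-1}$, both normalized. Then $v_T\in\cC_-$ and $w_T\in\cC_+$ by Lemma~\ref{lem:complex}. Taking matrix elements with the corresponding coordinate vectors gives
\begin{equation} \label{eq:cols}
|Tv|\ge2^{-1/2}\|T\|\,|v\wedge w_T|,\qquad \|T''AT'\|\ge\tfrac12\|T''\|\,\|T'\|\,|Av_{T'}\wedge w_{T''}|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L$ from Proposition~\ref{prop:smooth} for $I=\re K$. By \eqref{eq:compare} and \eqref{eq:window}, for $s<1$ and unit vectors $v\in\cC_-$, $w\in\cC_+$,
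\begin{equation} \label{eq:winmom}
\EE_{[0,L]}|T_L(z)v\wedge w|^{-s}\le C.
\end{equation}

Suppose $y-x\ge2L$. Write $T(y,x)=A_2T'A_1$, where $A_1,A_2$ belong to $[x,x+L]$ and $[y-L,y]$. Neither $T'$ nor $v_-(x)$ nor $v_+(y)$ depends on the interior variables of these two intervals. Since $T'A_1v_-(x)\in\cC_-$, \eqref{eq:winmom} and \eqref{eq:cols} give
\[
\EE_{[y-L,y]}\Gamma(x,y)^s\le C|T'A_1v_-(x)|^{-s}\le C\|T'\|^{-s}|A_1v_-(x)\wedge w_{T'}|^{-s}.
\]
A second application of \eqref{eq:winmom}, now on $[x,x+L]$, proves \eqref{eq:A}.

If $y-x<2L$ and $|\Lambda|\ge L$, choose $[x',x'+L]\subset\Lambda$ containing $x$. Then $\Gamma(x,y)\le C\Gamma(x',x'+L)$, whose $s$-th moment is bounded by \eqref{eq:winmom}. If $\Lambda=[a,b]$ is shorter than $L$, put $\be=(0,1)^t$. By Lemma~\ref{lem:complex},
\[
\Gamma(x,y)\le C\Gamma(a,b)\le C|T(b,a;\re z)\be\wedge\be|^{-1}.
\]
Some translate of $f$ is non-zero on $\Lambda$, so Lemma~\ref{lem:noncon} bounds the $s$-th moment for small $s$. In both of these cases $a_{y-x}\asymp1$, so \eqref{eq:A} follows.

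Next apply the second inequality in \eqref{eq:cols} to the intervals $[0,n]$, $[n,n+L]$ and $[n+L,n+L+m]$, and use \eqref{eq:winmom} on the middle one. The outer matrices are independent since $L\ge r$. This gives $a_{n+m+L}\le Ca_na_m$, and hence \eqref{eq:B}.

We now know that $-\frac1n\log a_n\to\gamma_s$ uniformly on $K$, so $\gamma_s$ is continuous for $s<1$. From $1\le\|T_n\|\le M^n$ we get $|\gamma_s-\gamma_1|\le(1-s)\log M$, so $\gamma_1$ is continuous too. Positivity was shown above, as $\cM$ is empty.

For the converse let $\Lambda=[a,b]$, and let $N=b-a+r-1$ be the number of variables on which $H_\Lambda$ may depend. For $\alpha\in S$ let $E_\alpha$ be the lowest eigenvalue of $H_\Lambda$ when all of them equal $\alpha$. These energies form a bounded set. If all $N$ variables are within $\varepsilon$ of $\alpha$, then $|T(b,a;E_\alpha)\be\wedge\be|\le C\varepsilon$, and so $\Gamma(x,y)\ge c/\varepsilon$ at energy $E_\alpha$. A locally uniform bound on the $s$-th moment therefore gives
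\begin{equation} \label{eq:nec}
\mu([\alpha-\varepsilon,\alpha+\varepsilon])^N\le C\varepsilon^s\qquad\text{for all }\alpha\in S,\ \varepsilon>0. \qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By \eqref{eq:compare} and \eqref{eq:ld}, for unit vectors $v\in\cC_-$, $w\in\cC_+$ and all $k\ge1$,
\begin{equation} \label{eq:half}
\PP_{[0,k]}\big(|T_k(z)v\wedge w|\le\tfrac12\big)\le Ce^{-ck}.
\end{equation}
Since $\Lambda=\Reals$, we may use, for every $k$, the inequality
\[
|v_-(x)\wedge w|\ge M^{-k}|T(x,x-k)v_-(x-k)\wedge w|.
\]
Thus, conditionally on $(\eta_j)_{j>x-r}$, the event $|v_-(x)\wedge w|\le\frac12M^{-k}$ has probability at most $Ce^{-ck}$. For small $s$, the average of $|v_-(x)\wedge w|^{-s}$ over $(\eta_j)_{j\le x-r}$ is therefore bounded. In the same way the average of $|v\wedge v_+(y)|^{-s}$ over $(\eta_j)_{j\ge y}$ is bounded. Neither group of variables affects $T(y,x)$. Averaging \eqref{eq:Gamma} over the second group, using \eqref{eq:cols}, and then averaging over the first group proves \eqref{eq:A}.

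To prove \eqref{eq:B}, put $Y=\|T(n+m,n)\|\,\|T_n\|$ and $Z=Y/\|T_{n+m}\|$. Always $Z\le M^{2n}$. For $1\le k\le n$, apply \eqref{eq:cols} and \eqref{eq:half} with the middle interval $[n-k,n]$. This gives $\PP_{[n-k,n]}(Z>4M^k)\le Ce^{-ck}$. Hence
\[
\PP_{[n-k,n]}(Z>4M^{2k})\le Ce^{-ck}\quad(1\le k\le n),
\]
and the event in question is empty for $k\ge n$. Varying the interior variables of $[n-k,n]$ changes $Y$ by a factor of at most $M^{2k}$. Decomposing according to the size of $Z$, we obtain for small $s$
\[
a_{n+m}=\EE(Z^sY^{-s})\le C\,\EE(Y^{-s})\sum_{k\ge0}M^{4sk}e^{-ck}\le C\,\EE(Y^{-s}).
\]
Finally, $\|T(n+m,n)\|\asymp\|T(n+m+r,n+r)\|$, and the latter is independent of $T_n$. So $\EE(Y^{-s})\le Ca_na_m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dyn}} \label{sec:dyn}

Spectral averaging is not available here. For part (a) we use a two-box argument instead; compare \cite{GZ,Macera}.

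\begin{proof}[Proof of part {\rm (a)}]
It suffices to consider the sites $0$ and $n$ with $n$ large. Let $\ell=\lfloor n/3\rfloor$ and $\be=(0,1)^t$, and take $c$ from \eqref{eq:ld}. For $x\in\{0,n\}$ and real $E$ put
\[
w_\pm=T(x,x\pm\ell;E)\be,\qquad D=w_-\wedge w_+,\qquad \Phi_x(E)=4e^{-2c\ell}D^2-|w_-|^2-|w_+|^2.
\]
The functions $\Phi_0$ and $\Phi_n$ are independent. They extend to entire functions bounded by $e^{C\ell}$ on any fixed disc.

Apply \eqref{eq:ld} on $[x,x+\ell]$ and on $[x-\ell,x]$. For each fixed $E\in I$ it gives $|w_\pm|\le e^{-c\ell}|D|$ with probability at least $1-Ce^{-c\ell}$. Hence
\begin{equation} \label{eq:fixedE}
\PP\big(\Phi_x(E)<M^{-2\ell}\big)\le Ce^{-c\ell}.
\end{equation}
Let $E_*=\min I$ and suppose that $\Phi_0(E_*),\Phi_n(E_*)\ge M^{-2\ell}$. By Jensen's formula each function then has at most $C\ell$ zeros in $I$. If both are non-positive at some point of $I$, the smallest such point is a zero of one of them. Conditioning on that function and applying \eqref{eq:fixedE} to the other at each zero, we get
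\[
\PP\big(\Phi_0(E)\le0\text{ and }\Phi_n(E)\le0\text{ for some }E\in I\big)\le C\ell e^{-c\ell}.
\]

Every solution $u$ satisfies $D\bu(x)=u(x+\ell)w_--u(x-\ell)w_+$. If $\Phi_x(E)>0$, it follows from this and \eqref{eq:sol} that
\[
\|\chi_xu\|\le Ce^{-c\ell}(\|\chi_{x-\ell}u\|+\|\chi_{x+\ell}u\|).
\]
Let $\Lambda$ be large and bounded, and let $E_j,\psi_j$ be the eigenvalues and normalized eigenfunctions of $H_\Lambda$. By \eqref{eq:trace} and the Cauchy--Schwarz inequality, $\sum_{E_j\in I}\|\chi_0\psi_j\|\|\chi_n\psi_j\|$ is always bounded by $C$, and by $Ce^{-c\ell}$ outside the exceptional event. This proves \eqref{eq:edl} for $H_\Lambda$, uniformly in $\Lambda$.

Strong resolvent convergence and Fatou's lemma, applied with a slightly larger interval, give \eqref{eq:edl} for $H$, as in \cite[Section~2]{AENSS}. By the RAGE theorem there is almost surely no continuous spectrum in $I$. As $\cM$ is countable, there is none at all.
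\end{proof}

\begin{proof}[Proof of part {\rm (b)}]
Now let $E_j,\psi_j$ be the eigenvalues and real normalized eigenfunctions of $H$. The eigenvalues are simple. For Borel sets $B\subset\overline I$ put
\[
Q(B;n)=\sum_{E_j\in B}\|\chi_0\psi_j\|\,\|\chi_n\psi_j\|.
\]
Write $\gamma_*=\inf_{I\cap\Sigma}\gamma_1$, let $n\ge1$, and from now on take $a_n=a_n(1,E)$.

\emph{Step 1: a formula for $\EE Q$.} We use a variant of the singular integral representation of eigenfunction correlators \cite{AW}. Since $H$ has no absolutely continuous spectrum, neither do its half-line restrictions. Thus for almost every $E$, almost surely, the directions $v_\pm(x)$ for $\Lambda=\Reals$ have real and distinct limits at $E+i0$. For such $E$ define $\Gamma=\Gamma(0,n)$ by \eqref{eq:Gamma}.

The normalized real solutions on $[0,1]$ with energy in $\overline I$ form a compact subset of $L^2(0,1)$. Choose finitely many real unit vectors $\varphi_i$ such that $\max_i|\langle\varphi_i,u\rangle|\ge\frac12\|u\|$ for all these solutions. Let $m_{ik}$ be the spectral measure of $H$ for the pair $\varphi_i$, $\varphi_k(\cdot-n)$, and let $F_{ik}$ be its Cauchy transform. The measures $m_{ik}$ are pure point, have total variation at most $1$, and
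\[
Q(B;n)\asymp\sum_{i,k}|m_{ik}|(B),\qquad \Gamma\asymp\max_{i,k}|F_{ik}(E+i0)|.
\]
By \eqref{eq:weak}, \eqref{eq:boole} and dominated convergence, for every non-degenerate compact interval $J\subset\overline I$,
\begin{equation} \label{eq:Qformula}
\EE Q(J;n)\asymp\liminf_{t\to\infty}\int_Jt\,\PP(\Gamma>t)\,dE.
\end{equation}

\emph{Step 2: upper bound.} For a fixed real unit vector $v$ we have $|v\wedge v_+(n)|\asymp|T(n+L,n)v\wedge v_+(n+L)|$. So \eqref{eq:window} gives
\[
t\,\PP_{[n,n+L]}(\Gamma>t)\le C|T_nv_-(0)|^{-1}.
\]
Moreover, $|T_nv|\ge c\|T_n\|\max(|v\wedge w_{T_n}|,M^{-2n})$ by \eqref{eq:cols}. Using \eqref{eq:window} on $[-L,0]$, we get $t\,\PP(\Gamma>t)\le Cna_n$. By \eqref{eq:super} and \eqref{eq:Qformula},
\[
\EE Q(B;n)\le Cn\int_Be^{-\gamma_1(E)n}\,dE
\]
for intervals $B$. Both sides are measures in $B$, so this holds for all Borel sets. Taking $B=I\cap\Sigma$ gives
\begin{equation} \label{eq:Qupper}
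\EE Q(I;n)\le Cne^{-\gamma_*n}.
\end{equation}

\emph{Step 3: lower bound.} Call $E\in I$ \emph{good} if the limits in Step 1 exist almost surely and some periodic $S$-valued sequence has, at energy $E$, a monodromy matrix $R$ conjugate to a rotation of infinite order. We may take its period $p\ge r$. The set $\Sigma$ is the closure of the union of the spectra of such periodic operators \cite{KM}. In each of their bands the monodromy has the stated property at all but countably many energies. So every open subinterval of $I$ meeting $\Sigma$ contains a set of good energies of positive measure.

Fix a good $E$. Let $\xi=(\eta_{1-r},\dots,\eta_{-1})$, which is empty if $r=1$, and let $\nu_\xi$ be the conditional law of the direction $v_-(0)$ given $\xi$. We claim that
\begin{equation} \label{eq:minor}
\nu_\xi\ge c(E)\,d\theta\quad\text{for almost every }\xi,\text{ with }c(E)>0.
\end{equation}

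The functions $q$ in Proposition~\ref{prop:smooth} are equicontinuous and have integral bounded below. So there is a finite partition of $X$ into arcs such that each law in that proposition dominates $c\,d\theta$ on one of the arcs. Each $\nu_\xi$ is a mixture of such laws. Hence there are an arc $A$ and a set $\Xi$ of positive probability such that $\nu_\xi\ge c1_A\,d\theta$ for $\xi\in\Xi$.

Choose $\xi^*$ so that each of its neighborhoods meets $\Xi$ in positive probability. Continue $\xi^*$ to the right by the periodic sequence, obtaining a configuration $(\eta_j^*)_{j>-r}$. For this configuration $T_{(k+1)p}=R^kB$, where $B=T_p$. Let $A'$ be a closed arc in the interior of $A$. Finitely many of the arcs $R^kBA'$, say those with $k\le k_0$, cover $X$. There is $\varepsilon>0$ such that, for each $k\le k_0$,
\[
T_{(k+1)p}A\supset R^kBA'\qquad\text{whenever }|\eta_j-\eta_j^*|<\varepsilon\text{ for }-r<j<(k+1)p.
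\]
Condition on the last $r-1$ of these variables, and suppose that their value $\xi'$ is $\varepsilon$-close to the last $r-1$ entries of the period. With a positive probability independent of $\xi'$, we have $\xi\in\Xi$ and the remaining inequalities hold. The conditional law of $v_-((k+1)p)$ therefore dominates $c_k\,d\theta$ on $R^kBA'$. By stationarity this law is $\nu_{\xi'}$, whatever $k$ is. Thus $\nu_{\xi'}\ge c\,d\theta$ on all of $X$, for $\xi'$ in a set of positive probability. Applying $T_r$ and conditioning on $(\eta_1,\dots,\eta_{r-1})$, which is independent of $\xi$, now gives \eqref{eq:minor}.

We have $\Gamma^{-1}=|v_-(0)\wedge T_n^{-1}v_+(n)|$. The second vector has length at most $\|T_n\|$ and depends only on $(\eta_j)_{j>-r}$. So \eqref{eq:minor} implies
\begin{equation} \label{eq:tail}
t\,\PP(\Gamma>t)\ge c(E)\,a_n\qquad(t\ge1).
\end{equation}
For $s<1$, Jensen's inequality and \eqref{eq:B} give $a_n(1,E)\ge a_n(s,E)^{1/s}\ge c_se^{-\gamma_1(E)n/s}$. Given $\delta>0$, choose a compact interval $J\subset I$ whose interior meets $\Sigma$ and on which $\gamma_1\le\gamma_*+\delta$. By \eqref{eq:Qformula} and \eqref{eq:tail}, $\EE Q(I;n)\ge c_{s,\delta}\,e^{-(\gamma_*+\delta)n/s}$. Letting $\delta\downarrow0$ and $s\uparrow1$, and recalling \eqref{eq:Qupper}, we obtain
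\[
-\tfrac1n\log\EE Q(I;n)\to\gamma_*.
\]

\emph{Step 4: the time evolution.} Let $Z_n=\sup_t\|\chi_0e^{-itH}P_I\chi_n\|$. The supremum over all $|F|\le1$ lies between $Z_n$ and $Q(I;n)$. Averaging $e^{itE_j}e^{-itH}$ over $t$ shows that every term of $Q(I;n)$ is at most $Z_n$.

Let $N\in\NN$. By \eqref{eq:trace}, at most $CN$ of the $\psi_j$ with $E_j\in I$ have norm at least $1/2$ on $[-N,N]$. The others satisfy $\|\chi_n\psi_j\|\le1\le2\sum_{|y|\ge N}\|\chi_y\psi_j\|$. Since $\EE Q(I;y)$ is even in $y$ and decays exponentially,
\begin{equation} \label{eq:QZ}
\EE Q(I;n)\le CN\,\EE Z_n+Ce^{-cN}.
\end{equation}
Taking $N$ to be a large multiple of $n$ proves \eqref{eq:rate}.

\emph{Step 5: strict inequality.} If $r=1$, then $T_n(E)$ is a product of bounded i.i.d.\ matrices. As $E\notin\cM$, they generate an unbounded, strongly irreducible subgroup of $SL(2,\Reals)$. Under these conditions $n^{-1/2}(\log\|T_n\|-n\gamma_{\rm L})$ converges to a non-degenerate centered Gaussian \cite[Theorem~1.1]{BQ}. Therefore $e^{n\gamma_{\rm L}}a_n\to\infty$, and \eqref{eq:super} forces $\gamma_1(E)<\gamma_{\rm L}(E)$. Both functions are continuous; for $\gamma_{\rm L}$ see \cite{FK}. Evaluating them at a minimum of $\gamma_{\rm L}$ on $\overline{I\cap\Sigma}$ completes the proof.
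\end{proof}

\section{The discrete case} \label{sec:discrete}

Let $(hu)(n)=-u(n+1)-u(n-1)+\eta_nu(n)$ on $\ell^2(\Ints)$, with $\mu$ as before. We put $\bu(x)=(u(x-1),u(x))^t$ and define $\gamma_s$, $\gamma_{\rm L}$ and $\Sigma$ for this operator. Let $\gamma_{\rm dyn}$ be the supremum of all $c$ for which
\[
\EE\Big(\sup_t|\langle\delta_0,e^{-ith}\delta_n\rangle|\Big)=O(e^{-c|n|}).
\]

\begin{thm} \label{thm:discrete}
For every compactly supported $\mu$ which is not a point mass,
\[
0<\gamma_{\rm dyn}\le\inf_\Sigma\gamma_1<\min_\Sigma\gamma_{\rm L}.
\]
If $\mu$ is H\"older continuous, then $\gamma_{\rm dyn}=\min_\Sigma\gamma_1$.
\end{thm}

The positivity of $\gamma_{\rm dyn}$ is the result of \cite{GZ}.

\begin{proof}
Let $\chi_x$ be the projection onto the sites $x-1,x$. Then $\|\chi_x u\|=|\bu(x)|$, and $\|\chi_xG(z)\chi_y\|_2=\Gamma(x,y)$ for $x<y$. Replacing the matrix element by $\|\chi_0e^{-ith}\chi_n\|$ does not change $\gamma_{\rm dyn}$. With $b_j=\eta_j-z$, the one-step and two-step matrices are
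\[
T_1=\begin{pmatrix}0&1\\-1&b_0\end{pmatrix},\qquad T_2=\begin{pmatrix}-1&b_0\\-b_1&b_0b_1-1\end{pmatrix}.
\]
The preceding arguments apply with $r=1$, after three changes.

First, $\im(\overline{u(x-1)}u(x))$ decreases by $\im z\,|u(x)|^2$ in one step. So the inclusions in Lemma~\ref{lem:complex} persist, and \eqref{eq:compare0} holds for $y-x\ge2$, which is all that is needed.

Second, if $A,A'$ are distinct one-step matrices at the same real energy, then $A^{-1}A'$ and $A'A^{-1}$ are non-trivial unipotent matrices with different fixed directions. Hence $\cM=\emptyset$.

Third, for unit vectors $v,w\in\Cmplx^2$ we have $T_2v\wedge w=P_0(b_0)+b_1P_1(b_0)$, where $P_0,P_1$ are affine and their largest coefficient is of order $1$. Let $\mu$ be $\tau$-H\"older. Outside a set of $\eta_0$ of measure $C\varepsilon^{\tau/2}$, one of $|P_0|,|P_1|$ exceeds $\varepsilon^{1/2}$. For such $\eta_0$, $|T_2v\wedge w|>\varepsilon$ outside a set of $\eta_1$ of measure $C\varepsilon^{\tau/2}$. This replaces Lemma~\ref{lem:noncon}, and we use two-step blocks in the proof of Proposition~\ref{prop:smooth}.

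With $I\supset\Sigma$, Section~\ref{sec:dyn} now gives $\gamma_{\rm dyn}>0$ and the formula in the H\"older case. Step 5 gives $\gamma_1<\gamma_{\rm L}$ on $\Reals$ for every $\mu$, and $\gamma_{\rm L}$ attains its minimum on $\Sigma$.

It remains to show $\gamma_{\rm dyn}\le\gamma_1(E_0)$ for arbitrary $\mu$ and $E_0\in\Sigma$. For almost every $E$ we have $\Gamma(0,n)\ge\|T_n(E)\|^{-1}$, so \eqref{eq:weak} gives
\[
t\,|\{E:\|T_n(E)\|^{-1}>t\}|\le CQ(\Reals;n).
\]
On a compact interval $J$ we have $M^{-n}\le\|T_n\|^{-1}\le1$. Integrating in $t$ therefore yields $\int_Ja_n\,dE\le Cn\,\EE Q(\Reals;n)$.

Given $\delta>0$, choose $n_0$ with $M^{-2}a_{n_0}>e^{-(\gamma_1(E_0)+\delta)n_0}$ at $E_0$. By continuity this holds on an interval $J$ around $E_0$. By supermultiplicativity, $a_n\ge ce^{-(\gamma_1(E_0)+\delta)n}$ on $J$ for all $n$. Finally, \eqref{eq:QZ} holds for every $\mu$, because on the lattice \eqref{eq:edl} gives exponential decay of $\EE Q$. Hence $\gamma_{\rm dyn}\le\gamma_1(E_0)+\delta$.
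\end{proof}

\section{Remarks} \label{sec:remarks}

(i) The range $s<1$ in Theorem~\ref{thm:main} is optimal. By \eqref{eq:tail} and Fatou's lemma, the first moment on the whole line diverges as $z$ approaches a good energy vertically.

(ii) Some lower bound on $|\Lambda|$ is needed for the full range of $s$. If $r=|\Lambda|=1$, then \eqref{eq:nec} shows that a bound on the $s$-th moment forces $\mu$ to be H\"older continuous of order $s$.

(iii) The set $\cM$ cannot be omitted from Theorem~\ref{thm:general}; critical energies of this kind are well known \cite{DSS,HSS}. Take $W=0$, $f=\chi_0$, $S=\{0,1\}$ and $E=\pi^2$. One of the two one-step matrices is minus the identity and the other is elliptic. So $\|T_n(E)\|$ is bounded, and \eqref{eq:GGamma} rules out decay which is uniform as $z\to E$.

(iv) The number $s_0$ in Theorem~\ref{thm:general} can be arbitrarily small, by a version of Halperin's argument \cite{ST}. Take $W=0$, $f=\chi_0$ and $\mu=\frac12(\delta_0+\delta_\lambda)$ with $\lambda$ large. Let $\psi$ be the ground state for the configuration $\eta_0=0$, $\eta_j=\lambda$ for $j\ne0$. Its energy $E$ lies slightly below $\pi^2$, and $\psi$ decays at the rate $k=\sqrt{\lambda-E}$. Here $E\notin\cM$, as one of the one-step matrices is hyperbolic and the other is elliptic with non-zero trace.

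With probability at least $2^{-2n-1}$ we have $\|(H-E)\psi\|\le\varepsilon:=Ce^{-kn}$. For $\varphi=\chi_0\psi$ and $z=E+i\varepsilon$ this gives
\[
\|\varphi\|^2=|\langle(H-\overline z)\psi,G_\Reals(z)\varphi\rangle|\le2\varepsilon\|G_\Reals(z)\varphi\|.
\]
Hence $|\langle\varphi,G_\Reals(z)\varphi\rangle|\ge\varepsilon\|G_\Reals(z)\varphi\|^2\ge c/\varepsilon$. The $s$-th moment is thus unbounded as soon as $s>k^{-1}\log4$.

(v) We have not determined the exact dynamical rate when $\mu$ is not H\"older continuous. In that case we only prove that the rate is positive away from $\cM$ and, on the lattice, that it is at most $\inf_\Sigma\gamma_1$.

\appendix
\section{Basic facts}

\begin{lem}
For $z$ in a compact set, every solution of $Hu=zu$, every integer $x$ and every interval $J\subset[x,x+1]$ of length at least $1/2$,
\begin{equation} \label{eq:sol}
\|u\|_{L^2(J)}\asymp\sup_{[x,x+1]}|\bu|\asymp|\bu(x)|.
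\end{equation}
For each $E_0$, orthonormal eigenfunctions $\psi_j$ of $H_\Lambda$ with eigenvalues $E_j\le E_0$ satisfy, uniformly in $\Lambda$, $x$ and the configuration,
\begin{equation} \label{eq:trace}
\sum_j\|\chi_x\psi_j\|^2\le C.
\end{equation}
\end{lem}

\begin{proof}
Normalize $|\bu(x)|=1$. The first two quantities in \eqref{eq:sol} are positive continuous functions of $z$, $\bu(x)$, the endpoints of $J$ and finitely many $\eta_j$. These parameters range over a compact set, which proves \eqref{eq:sol}.

If the potential is at least $E_1+1$, the kernel of $(H_\Lambda-E_1)^{-1}$ lies between $0$ and $\frac12e^{-|t-t'|}$. The sum in \eqref{eq:trace} is at most $(E_0-E_1)^2\|\chi_x(H_\Lambda-E_1)^{-1}\|_2^2$, which is therefore bounded.
\end{proof}

\begin{lem}
Let $m$ be a finite real pure point measure on $\Reals$ and $F(z)=\int(E-z)^{-1}dm(E)$. Then
\begin{equation} \label{eq:weak}
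t\,|\{E:|F(E+i0)|>t\}|\le C|m|(\Reals)\qquad(t>0).
\end{equation}
For every non-degenerate compact interval $J$ with interior $J^\circ$,
\begin{equation} \label{eq:boole}
\lim_{t\to\infty}t\,|\{E\in J:|F(E+i0)|>t\}|=|m|(J)+|m|(J^\circ).
\end{equation}
\end{lem}

\begin{proof}
Inequality \eqref{eq:weak} is the weak $L^1$ bound for the Hilbert transform \cite{Loomis}. If $m$ has finitely many atoms, \eqref{eq:boole} follows by inspecting the poles. In general write $m=m_1+m_2$, where $m_1$ has finitely many atoms and $|m_2|(\Reals)\le\varepsilon^2$, and let $F_1,F_2$ be the corresponding transforms. By \eqref{eq:weak}, the set where $|F_2|>\varepsilon t$ has measure at most $C\varepsilon/t$. Compare with the level sets of $|F_1|$ at $(1\pm\varepsilon)t$ and let $\varepsilon\to0$.
\end{proof}

\end{document}
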